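\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
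\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Salem numbers of degree $22$]{A local-global principle for Salem numbers of degree $22$ on supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ in characteristic $p$, with $p^\sigma>16$ or $p^\sigma=11$. We show that almost every Salem number of degree $22$ which is not excluded by congruences is the dynamical degree of an automorphism of $X$. The number of these dynamical degrees up to $T$ is asymptotic to $c_XT^{10}$ with $c_X>0$. The proof combines genus one fibrations with the circle method and needs no Torelli theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be an automorphism of a K3 surface $X$ over an algebraically closed field, and let $\chi_f$ be the characteristic polynomial of $f^*$ on $\NS(X)$. The spectral radius of $f^*$ is the \emph{dynamical degree} of $f$. It is either $1$ or a Salem number, that is, an algebraic integer $\lambda>1$ whose conjugates are $\lambda^{\pm1}$ and points of the unit circle. The degree of $\lambda$ is the \emph{Salem degree} of $f$. The largest possible value is $22$. It prevents $f$ from lifting to characteristic zero \cite{EO}, and it forces $X$ to be supersingular, i.e.\ of Picard number $22$. Then $\det\NS(X)=-p^{2\sigma}$, where $p$ is the characteristic and $1\le\sigma\le10$ is the Artin invariant. Building on \cite{BC,EO,EOY,Schuett,Shimada,Br1}, Brandhorst and Yu proved:

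\begin{theorem}[\cite{Br,Yu}]\label{thm:known}
In odd characteristic, Salem degree $22$ occurs on every supersingular K3 surface.
\end{theorem}

The argument of \cite{Br} rests on the crystalline Torelli theorem. That paper also considers $p=2$, leaving out $\sigma=10$. The occurrence of minimal Salem numbers is studied in \cite{BG}. Here we fix the surface and ask \emph{which} Salem numbers of degree $22$ occur on it.

There are arithmetic obstructions. A \emph{triple of type} $\nu\in\{1,p\}$ consists of a monic reciprocal polynomial $S\in\ZZ[t]$ of degree $22$ and integers $a,b$ with
\begin{equation}\label{eq:triple}
a^2=-\nu S(1),\qquad b^2=\nu S(-1).
\end{equation}
If $f$ has Salem degree $22$, then $\chi_f$ is part of such a triple (see Section \ref{sec:prelim}). This is the analogue of the square condition of Gross and McMullen \cite{GM}. Call a Salem number of degree $22$ \emph{admissible} for $X$ if its minimal polynomial is part of a triple $(S,a,b)$ which, modulo every $q\ge1$, is congruent to a triple $(\chi_f,a',b')$ of the same type. Here $f\in\Aut(X)$ may depend on $q$. Dynamical degrees of degree $22$ are admissible, and the converse holds almost always.

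\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma$ over an algebraically closed field of characteristic $p$, where $p^\sigma>16$ or $p^\sigma=11$. There is a constant $c_X>0$ such that, as $T\to\infty$, among the Salem numbers $\lambda\le T$ of degree $22$
\begin{enumerate}
\item $(c_X+o(1))\,T^{10}$ are dynamical degrees of automorphisms of $X$;
\item only $o(T^{10})$ are admissible for $X$ without being such a dynamical degree.
\end{enumerate}
Moreover, a positive proportion of those of type $\nu=1$ are dynamical degrees on $X$.
\end{theorem}

By \cite{GM,BT}, the Salem numbers of degree $22$ and type $1$ are exactly the dynamical degrees of degree $22$ on complex analytic K3 surfaces. So the single surface $X$ carries a positive proportion of the numbers found on all complex K3 surfaces together.

\begin{remark}
The hypothesis holds for all $X$ if $p\ge17$, and in every characteristic if $\sigma\ge5$. It excludes the nine pairs $(p,\sigma)$ with $p^\sigma\in\{2,3,4,5,7,8,9,13,16\}$, about which we prove nothing. We do not know whether the exceptional set in (2) is finite.
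\end{remark}

In most cases we can compare with a purely lattice theoretic condition. Let $W(X)$ be the Weyl group of $\NS(X)$. For $p>3$ the group $W(X)\rtimes\Aut(X)$ consists of all isometries which preserve the positive cone and the crystalline period \cite{Ogus83}. Such an isometry is induced by an automorphism only if it also preserves the ample cone; compare the positivity condition of McMullen \cite{McM}. Asymptotically this condition excludes no Salem numbers.

\begin{theorem}\label{thm:positivity}
Suppose that $p\ge17$ and $2\le\sigma\le9$, or that $\sigma=1$ and $p$ is sufficiently large. Then every Salem number of degree $22$ which is an eigenvalue of an element of $W(X)\rtimes\Aut(X)$ is admissible for $X$. Hence these numbers, ordered by size, are dynamical degrees on $X$ outside a subset of relative density zero.
\end{theorem}

Counting Salem numbers on a fixed arithmetic hyperbolic orbifold was begun in \cite{BLMT}, and \cite{CMRT} gives the upper bound $O(T^{10}\log T)$ in our situation. The difficulty with a lower bound is that $\Aut(X)$ has infinite index in $O(\NS(X))$. As in \cite{EOY}, we start from two genus one fibrations of maximal rank. On a coset of the translation group of one of them, $\chi_f$ is a quadratic function of the translation. We prove that the values taken on different cosets are nearly independent. This strategy is modelled on the work of Bourgain--Fuchs and Bourgain--Kontorovich on Apollonian packings \cite{BF,BK}, which develops an idea of Sarnak. Kontorovich and Zhang \cite{KZ} apply the circle method to traces of thin subgroups of $\mathrm{SL}_2(\ZZ)$. These works prescribe one integer, whereas we have to prescribe eleven.

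\section{Preliminaries}\label{sec:prelim}
Let $N_{p,\sigma}$ be the even lattice of signature $(1,21)$ with discriminant group $\FF_p^{2\sigma}$, where for $p=2$ all dual vectors are required to have integral square. It is unique up to isometry, and it is isometric to $N=\NS(X)$ \cite{RS}. It embeds into $N_{p,\sigma'}$ for $\sigma'\le\sigma$ \cite[Lemma 2.1]{Br}. We write $x.y$ for the intersection form and put $(x,y)=-x.y$ and $|x|^2=(x,x)$. A root is a vector with $|r|^2=2$, and $\delta_x$ is the reflection in $x^\perp$.

The \emph{frame} of a primitive isotropic vector $e$ is the positive definite lattice $e^\perp/\ZZ e$. For $x\in e^\perp$ we have the Eichler transvection
\[E(e,x)\colon v\mapsto v+(v,e)x-(v,x)e-\tfrac12|x|^2(v,e)e,\]
which depends only on $x$ modulo $e$. We assume from now on that $p^\sigma>16$ or $p^\sigma=11$.

\begin{lemma}\label{lem:frames}
There are two distinct primitive nef isotropic classes $e,e'\in N$ whose frames have no roots.
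\end{lemma}
\begin{proof}
A rootless frame gives a rootless frame in every sublattice of finite index, and the Weyl group makes its isotropic vector nef up to sign. So to find $e$ we may take $\sigma$ minimal. For $\sigma=1$ and $p=11$ or $p>13$, Shioda \cite{Shioda} constructs an elliptic fibration of Mordell--Weil rank $20$. Its frame has no roots.

Call an even positive definite lattice of rank $20$ a $(p,\sigma)$-lattice if its discriminant group satisfies the conditions above. By uniqueness it is a frame of $N_{p,\sigma}$. Let $L$ be a $(p,\sigma)$-lattice. Suppose that $v_1,\dots,v_j\in L$ define independent linear forms modulo $p$ and that $\frac12|v|^2\equiv0\bmod p$ on their span. The common kernel $L'$ of these forms has dual $L^\vee+\sum\ZZ v_i/p$, so it is a $(p,\sigma+j)$-lattice. In each remaining case we choose a $(p,1)$-lattice $L$ and vectors $v_i$ such that $L'$ contains no root. See \cite{CS} for the Niemeier lattices.

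\emph{$p=2$.} Let $L$ be the complement of one $D_4$ in the Niemeier lattice $D_4^6$. Its root system is $D_4^5$. We have $D_4/2D_4^\vee\cong\FF_4$, with $\frac12|v|^2$ inducing the norm, and no root maps to zero. The $\FF_4$-span of $(1,1,1,1,0)$ and $(0,1,\omega,\omega^2,1)$ is totally singular and projects onto each factor. Lift an $\FF_2$-basis of it. This gives $\sigma=5$.

\emph{$p=3$.} Let $L$ be the complement of $A_2^2$ in the Niemeier lattice $A_2^{12}$, and choose a root $r_i$ in each of its ten components. The vectors $r_1+\dots+r_9$ and $r_1-r_2+r_{10}$ give $\sigma=3$.

\emph{$p=5$.} View the same Niemeier lattice as a module over the Eisenstein integers. The first $A_2$ and a glue vector of square $4$ with nonzero first component span a submodule of determinant $25$. It is primitive and has discriminant group $\FF_{25}$. Its complement $L$ has root system $A_2^6$, and $r_1+2r_2+r_3+2r_4+r_5+2r_6$ gives $\sigma=2$.

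\emph{$p=7,13$.} For odd $p$, the Kummer surface of the square of a supersingular elliptic curve has $\sigma=1$ \cite{Ogus79}. Each of the two projections gives an elliptic fibration with a section, whose frame $L$ has root system $D_4^4$. The Weyl vectors $\rho_i\in D_4$ have square $14$ and pair with the roots of their component in $\pm\{1,\dots,5\}$. So $\rho_1+5\rho_2+\rho_3+5\rho_4$, of square $8\cdot7\cdot13$, gives $\sigma=2$.

It remains to find $e'$. A closed Weyl chamber of $N_{p,1}$ contains two isotropic rays whose frames are not rationally spanned by roots. For odd $p$ take the two Kummer fibrations. For $p=2$ take as frames the complements of $D_4$ in the Niemeier lattices $E_6^4$ and $A_7^2D_5^2$, whose roots have rank $18$ and $19$. As in \cite{Br}, embed $N$ in $N_{p,1}$ so that the nef cone contains such a chamber. One of the two rays is spanned by some $e_1\in N\setminus\QQ e$. Choose $x\in N\cap e_1^\perp$, not in $\QQ e_1$, orthogonal to all roots of $e_1^\perp$. Then $E(e_1,x)$ preserves the set of effective roots, hence the nef cone, and it moves $e$. Let $e'$ be the image of $e$.
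\end{proof}

\begin{lemma}\label{lem:translations}
If $e\in N$ is primitive, nef and isotropic with rootless frame, then $E(e,x)$ is induced by an automorphism for every $x\in N\cap e^\perp$.
\end{lemma}
\begin{proof}
The pencil $|e|$ is a genus one fibration with integral fibres. Its generic fibre $C$ has Picard group $N/\ZZ e$. The degree zero part is not torsion, so $C$ is smooth. Translation by $\pm x$ extends to the minimal surface $X$, and for the right sign it acts on $N/\ZZ e$ as $E(e,x)$ does. An isometry which is trivial on $N/\ZZ e$ is trivial.
\end{proof}

Put $V=N\otimes\QQ$ and $G=\SO(V)$. Let $\Gamma$ be the group of isometries of determinant one induced by $\Aut(X)$. Fix $e,e'$ as in Lemma \ref{lem:frames}, put $e^*=e'/(e,e')$, and identify the frame $L$ of $e$ with a lattice in $\{e,e^*\}^\perp\subset V$. Write $u(x)=E(e,x)$, and let $U\subset G$ be the algebraic group of all $u(x)$. For a scalar $c\neq0$ and an isometry $m$ of $\{e,e^*\}^\perp$, extend $m$ to an isometry $j(c,m)$ by $e\mapsto ce^*$ and $e^*\mapsto c^{-1}e$. Put $\iota=j(-1,1)$. By Lemma \ref{lem:translations},
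\[u(L)\subset\Gamma\quad\text{and}\quad\iota u(q_*L)\iota\subset\Gamma\quad\text{for some integer }q_*\ge1.\]
Since $U$ and $\iota U\iota$ generate $G$, these elements generate a Zariski dense subgroup.

\subsection*{Invariants}
The spinor norm of $g\in\Gamma$ is positive, as $g$ preserves the positive cone. It is a unit at each prime $\ell\ne p$, as $N$ is even and unimodular there. So it is represented by some $\nu\in\{1,p\}$. Let $\tilde G_\nu$ be the variety of elements of norm $\nu$ in the even Clifford group, a double cover of $G$. Let $\tilde\Gamma_\nu\subset\tilde G_\nu(\QQ)$ be the preimage of $\Gamma$. We lift unipotent elements to unipotent elements of $\Spin(V)=\tilde G_1$, and we denote a lift by the same letter as its image.

The signed discriminant of $V$ is a square, so the two half-spin characters are defined over $\QQ$. Let $a$ be their difference and $b$ their sum. If $g\in\tilde G_\nu$ has eigenvalues $t_i^{\pm1}$ on $V$, its eigenvalues on the spin representation are $\sqrt\nu\prod t_i^{\pm1/2}$. Hence \eqref{eq:triple} holds for the characteristic polynomial $S$ of $g$. In particular $a,b\in\ZZ$ on $\tilde\Gamma_\nu$. Write $S(t)=t^{11}R(\tau)$ with $\tau=t+t^{-1}$. Division with remainder gives
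\begin{equation}\label{eq:R}
R=(\tau^2-4)B-\frac{a^2}{4\nu}(\tau+2)+\frac{b^2}{4\nu}(\tau-2),\qquad B=\tau^9+\sum_{i=0}^8B_i\tau^i.
\end{equation}
We obtain a morphism $\pi=(a,b,B_0,\dots,B_8)\colon\tilde G_\nu\to\mathbb A^{11}$, invariant under conjugation by $G$. We abbreviate $s=(a,b)$, and write $R_n,S_n$ for the polynomials attached by \eqref{eq:R} to any point $n=(s,B)$. Our object of study is the set
\[\cR=\cR_\nu=\pi(\tilde\Gamma_\nu)\subset\ZZ^{11}.\]

For $w\in\tilde G_\nu$ put
\[\Phi_w(x)=\pi(u(x)w),\qquad c(w)=(e,we),\qquad H_w(t)=\det(t-w)\,\bigl(e,(t-w)^{-1}e\bigr).\]
For $w\in\tilde\Gamma_\nu$ we have $H_w\in\ZZ[t]$ and $c(w)\le0$. Any isometry $w$ with $c=c(w)\ne0$ has a unique decomposition $w=u(x_1)j(c,m)u(x_2)$, and we write $m=m(w)$. If $w\in G$, then $\det m=-1$, so
\[\det(t-m)=(t^2-1)t^9P(\tau)\]
with $P=P_w$ monic of degree $9$.

\begin{lemma}\label{lem:formula}
If $c\neq0$, then $H_{u(x)w}=c\det(t-m)$ for all $x$. Suppose moreover that $m$ has distinct eigenvalues, and let $\theta_1,\dots,\theta_9$ be the roots of $P$. Let $z_\pm,z_1,\dots,z_9$ be the components of $z=x+x_1+x_2$ in the eigenspaces of $m+m^{-1}$ for $\pm2,\theta_1,\dots,\theta_9$. Then $\Phi_w(x)=(a,b,B)$ satisfies
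\begin{gather}
a^2=-2\nu cP(2)|z_+|^2,\qquad b^2=2\nu cP(-2)|z_-|^2,\label{eq:ab}\\
B=P+\frac c2\sum_{j=1}^9|z_j|^2\frac{P}{\tau-\theta_j}+a^2P^++b^2P^-,\qquad P^\pm=\pm\frac{1-P/P(\pm2)}{4\nu(\tau\mp2)}.\label{eq:B}
\end{gather}
In particular $a$ and $b$ are nonzero linear forms in $z_+$ and $z_-$ respectively.
\end{lemma}
\begin{proof}
The element $u(x)w$ is conjugate under $U$ to $g=u(z)j(c,m)$, which acts by
\[e\mapsto c(e^*+z-\tfrac12|z|^2e),\qquad y\mapsto my-(z,my)e,\qquad e^*\mapsto c^{-1}e.\]
Taking the Schur complement at the $(e,e)$-entry, we get $\det(t-g)=t\det(t-m)\,\Sigma$ and $(e,(t-g)^{-1}e)=c/(t\Sigma)$, where
\[\Sigma=t-t^{-1}+\frac c2\Bigl(z,\frac{t+m}{t-m}z\Bigr)=(t-t^{-1})\Bigl(1+\frac c2\bigl(z,(\tau-m-m^{-1})^{-1}z\bigr)\Bigr).\]
This gives the formula for $H$, and also
\[R=(\tau^2-4)P\cdot\Bigl(1+\frac c2\Bigl(\frac{|z_+|^2}{\tau-2}+\frac{|z_-|^2}{\tau+2}+\sum_j\frac{|z_j|^2}{\tau-\theta_j}\Bigr)\Bigr).\]
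Now compare with \eqref{eq:R}.
\end{proof}

By density, $H_{u(x)w}=H_w$ and $\deg\Phi_w\le2$ for all $w$. Put $D(w)=c(w)\disc H_w$, where $H_w$ is regarded as a polynomial of degree $20$. Then $D(w)\ne0$ exactly when $c\ne0$ and $m$ has distinct eigenvalues.

Let $G^\circ\subset G$ be the open set of those $g$ with distinct eigenvalues for which the vectors $g^ie$ span a space of dimension at least $21$. Put $\cZ=G\setminus UG^\circ$.

\begin{lemma}\label{lem:regular}
The following hold over $\QQ$ and modulo all large primes.
\begin{enumerate}
\item If $g\in G^\circ$, then $H_g\ne0$ and the differential of $\Phi_g$ at $0$ is surjective.
\item The closed set $\cZ$ has codimension at least two in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an eigenbasis $v_{\pm i}$ with eigenvalues $t_i^{\pm1}$ and $(v_i,v_{-i})=1$. At most one coordinate $e_{\pm i}$ of $e$ vanishes. The residue of $(e,(t-g)^{-1}e)$ at $t_i$ is $e_ie_{-i}$, so $H_g\ne0$. The derivative of $\log t_i$ along $u(x)g$ is $(x,e_{-i}v_{-i}-e_iv_i)$. A linear relation between these eleven forms on $e^\perp$ reads
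\[\sum_i\mu_i(e_iv_i-e_{-i}v_{-i})=\mu e.\]
An index with $e_ie_{-i}\ne0$ shows that $\mu=0$, and then all $\mu_i$ vanish. Hence $x\mapsto R$ is submersive. This map factors through $\Phi_g$, and both targets have dimension $11$.

(2) For fixed $g$ with distinct eigenvalues, the nonzero isotropic vectors with two vanishing coordinates have codimension two among all nonzero isotropic vectors. The group $G$ is transitive on the latter. So, up to a set of codimension two, $G\setminus G^\circ$ is the divisor where eigenvalues collide. The components of this divisor are stable under conjugation. If one of them were contained in $\cZ$, it would be a component of $\cZ$ and hence stable under left multiplication by $U$. It would then be stable under all conjugates of $U$, and so under $G$, which is absurd.
\end{proof}

\subsection*{Two counting lemmas}
The first is a uniform version of Ekedahl's sieve \cite{Ek}.

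\begin{lemma}\label{lem:sieve}
Consider a bounded number of polynomials in $\ZZ[y_1,\dots,y_d]$ of bounded degree, with coefficients of size $Y^{O(1)}$. Suppose that their common zero locus has codimension at least two over $\QQ$, and also modulo each prime in a set $\mathcal P$ of primes larger than $Q$. Then the proportion of integer points in $[-Y,Y]^d$ at which all of them vanish modulo some $\ell\in\mathcal P$ is $O(1/Q+1/Y)$.
\end{lemma}
\begin{proof}
A prime $\ell\le Y$ contributes $O(\ell^{-2})$. For the other primes choose two coprime linear combinations $F,F'$ of the polynomials, with bounded integer coefficients. After a bounded change of variables, the leading coefficient of $F$ in $y_d$ is a constant. Only $O(1)$ primes $\ell>Y$ divide it, and each contributes $O(1/Y)$. The resultant $\Res_{y_d}(F,F')$ vanishes at a proportion $O(1/Y)$ of the points $(y_1,\dots,y_{d-1})$. At any other point it has $O(1)$ prime factors $\ell>Y$. For each of these not yet treated, $\ell\mid F$ leaves $O(1)$ values of $y_d$.
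\end{proof}

We put $M=\sqrt T$ throughout.

\begin{lemma}\label{lem:approx}
Let $F$ be a totally real field of degree $d$ with ring of integers $\cO$. For $\alpha\in F\otimes\RR=\RR^d$ and $C\ge1$ put
\[\cN(\alpha)=\#\{(h,h')\in\cO^2:\ \|h\|_\infty\le CM,\ \|\alpha h-h'\|_\infty\le C/M\}.\]
Then either $\cN(\alpha)\ll C^{2d}$, or there is $\rho\in F$ whose denominator ideal $\fq$ satisfies $\Nm\fq\le M^d$ and
\[\cN(\alpha)\ll\frac{C^{2d}M^d}{\Nm\fq\,\prod_j(1+T|\alpha_j-\rho_j|)}.\]
The implied constants depend only on $d$.
\end{lemma}
\begin{proof}
Cutting the box into $O(C^{2d})$ pieces and taking differences, we reduce to the count with $C=1/2$. For any two solutions, all conjugates of $h_1h_2'-h_2h_1'$ have size at most $1/2$, so this integer vanishes. If there is a nonzero solution, all solutions therefore lie on a line $h'=\rho h$. Then $h\in\fq$ and $|h_j|\le M/(1+T|\alpha_j-\rho_j|)$. A box parallel to the axes of volume less than $\Nm\fq$ contains at most one point of $\fq$. The bounds follow.
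\end{proof}

\section{Proof of the main theorem}
Fix $\nu$. For $n=(s,B)\in\RR^{11}$ put $n_T=(s/M,B_0/T,\dots,B_8/T)$, and for a function $\psi$ put $\psi_T(n)=\psi(n_T)$. By \eqref{eq:R},
\[R_n=(\tau^2-4)\tau^9+TR^\infty_{n_T}\]
for a polynomial $R^\infty_v$ of degree at most $10$ which depends only on $v$. Let $\Omega=\Omega_\nu$ be the set of $v\in\RR^{11}$ for which $R_v^\infty$ has ten simple roots in $(-2,2)$ and leading coefficient in $(-1,0)$. It is nonempty, open, bounded and semialgebraic. Write $\ZZ_Q=\prod_{\ell\le Q}\ZZ_\ell$. Haar measures on compact groups have mass one.

\begin{proposition}\label{prop:key}
Each point of $\Omega$ has a neighbourhood $\Omega'$ for which there are numbers $\varepsilon(Q)$, tending to $0$ as $Q\to\infty$, with the following property. Let $Q$ be large. Let $n_0$ lie in the closure of $\cR$ in $\ZZ_Q^{11}$, and suppose that $S_{n_0}$ is separable over $\QQ_\ell$ for all $\ell\le Q$. Then for all large $i$ the class $\cC=n_0+(Q!)^i\ZZ_Q^{11}$ satisfies
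\[\liminf_{T\to\infty}\ T^{-10}\sum_{n\in\cC\cap\cR}\psi_T(n)^2\ \ge\ (1-\varepsilon(Q))\vol(\cC)\int\psi^2\]
for every real $\psi\in C_c^\infty(\Omega')$.
\end{proposition}

We prove this by computing two moments of a function supported on $\cC\cap\cR$. Choose nine compact intervals $I_j$ of positive length, one in each gap between the roots of $R^\infty_v$ at the given point $v$. Choose $\Omega'$ relatively compact in $\Omega$ and so small that the $I_j$ lie in the gaps at every point of its closure. We take $Q$ large in terms of $N,e,e',q_*$ and the $I_j$.

\subsection*{A family of automorphisms}
By compactness, $n_0=\pi(\hat\gamma)$ for some $\hat\gamma$ in the closure of $\tilde\Gamma_\nu$ in $\prod_{\ell\le Q}\tilde G_\nu(\QQ_\ell)$. The orbit $\Gamma e$ is Zariski dense in the isotropic cone. After conjugating by an element of $\Gamma$, we may thus assume that $e$ is a cyclic vector for each component of $\hat\gamma$. There are then a neighbourhood $\cU$ of $\hat\gamma$ and open subgroups $L'\subset L\otimes\ZZ_Q$ and $\Lambda\subset\ZZ_Q^{11}$ such that for all $w\in\cU$:
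\begin{enumerate}
\item[(i)] $\Phi_w$ maps the Haar measure of $L'$ to the uniform measure on $n_0+\Lambda$;
\item[(ii)] for $x\in L'$ and $\ell\le Q$, the index of $\ZZ_\ell[u(x)w]e$ in $N\otimes\ZZ_\ell$ and the $\ell$-adic valuation of the content of $H_w$ are finite and independent of $w$ and $x$.
\end{enumerate}
Here (ii) holds by continuity. For (i), the image $\Lambda_0$ of $L\otimes\ZZ_Q$ under the linear part of $\Phi_w$ is open by Lemma \ref{lem:regular}, and it is constant for $w$ near $\hat\gamma$. Take $L'=(Q!)^{i_0}L\otimes\ZZ_Q$ and $\Lambda=(Q!)^{i_0}\Lambda_0$ with $i_0$ large, shrink $\cU$ so that $\pi(\cU)\subset n_0+\Lambda$, and apply Hensel's lemma. We allow any $i$ with $\cC\subset n_0+\Lambda$.

Fix a prime $\ell_0>Q$. There is $\gamma_0\in\tilde\Gamma_\nu\cap\cU$ such that, modulo $\ell_0$, the number $c(\gamma_0)$ is nonzero and $P_{\gamma_0}$ is irreducible. Indeed, write $L/\ell_0L$ as the orthogonal sum of a plane and of $\FF_{\ell_0^{18}}$ with the form $\Tr(x\bar y)$. Let $m$ act by a reflection on the plane and by a generator of the norm one group on the field. Then $P$ is irreducible for $j(c,m)$, and both spinor norms occur as $c$ varies. On the other hand, the elements $u(y)$ and $\iota u(y)\iota$ with $y$ divisible by a high power of $Q!$ generate the kernel of the spinor norm in $\SO(N/\ell_0N)$. Multiplying an element of $\tilde\Gamma_\nu\cap\cU$ by a word in them gives $\gamma_0$.

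Identify $L_\RR\cup\{\infty\}$ with the set of real isotropic lines by $\xi\mapsto e^*+\xi-\frac12|\xi|^2e$ and $\infty\mapsto e$. Then $u(y)$ is a translation and $\iota(\xi)=2\xi/|\xi|^2$. If $c(w)<0$, then
\[w(\xi)=w(\infty)+\frac{2\,m(w)\xi}{|c(w)|\,|\xi|^2}+O(|\xi|^{-2})\qquad(\xi\to\infty).\]
So for $w'=\iota u(y)w$ and $\zeta=y+w(\infty)\ne0$ the chain rule gives
\begin{equation}\label{eq:recursion}
w'(\infty)=2\zeta/|\zeta|^2,\qquad c(w')=\tfrac12|\zeta|^2c(w),\qquad m(w')=\delta_\zeta\,m(w).
\end{equation}
Put $r_0=\max(1,|\gamma_0(\infty)|)$. Let $q$ be $\ell_0$ times a high power of $Q!$, and consider the words of even length
\begin{equation}\label{eq:word}
w=\iota u(qy_1)\,\iota u(qy_2)\cdots\iota u(qy_{2l})\,\gamma_0,\qquad y_j\in L\setminus\{0\}.
\end{equation}
They lie in $\tilde\Gamma_\nu\cap\cU$ and are congruent to $\gamma_0$ modulo $\ell_0$. Thus $\ell_0\nmid D(w)$ and $P_w$ is irreducible over $\QQ$. We may assume that $q|y|\ge3r_0$ for all nonzero $y\in L$. Induction with \eqref{eq:recursion} then shows that $|w(\infty)|\le r_0$, that $|c(w)|\le|c(\gamma_0)|\prod q^2|y_j|^2$, and that a word of given length is determined by $w(\infty)$.

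For even $k$ consider $v\colon L_\QQ^k\to G$, $v(y)=\iota u(y_1)\cdots\iota u(y_k)$. This map is dominant for large $k$. Doubling $k$, we may assume that it is smooth outside a set of codimension two, over $\QQ$ and modulo all large primes. Fix such a $k\ge20$, independently of $Q$.

Since $L$ has rank $20$, there are $\gg_q C^{10}\log C$ pairs of nonzero vectors with $q^4|y|^2|y'|^2\le C$. Fix $C$ so that there are at least $2C^{10}$ of them. (This gain is the mechanism behind Beardon's bound on the exponent of convergence \cite{Bea}.) Put $Y=T^\eta$, with a small $\eta>0$ to be fixed below. Let $h$ run over the words \eqref{eq:word} made of $J$ such pairs, where $J=\lfloor\eta'\log T\rfloor$ and $\eta'>0$ is so small that the matrix entries of $h$ are $O(Y)$. Let $\cW_0$ be the set of all $w=v(qy)h$, where $y\in(L\setminus\{0\})^k$ has coordinates bounded by $Y$ in a fixed basis. Then
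\begin{equation}\label{eq:size}
\#\cW_0\gg2^J\max_{w\in\cW_0}|c(w)|^{10}.
\end{equation}
We write $A\lesssim A'$ if $|A|\le Y^KA'$ for large $T$, with $K$ depending only on $k$. The entries of $w\in\cW_0$ are $\lesssim1$. Let $\cW\subset\cW_0$ be the subset where
\begin{enumerate}
\item[(a)] $P_w$ has a root in each $I_j$, and
\item[(b)] $w\bmod\ell$ lies outside $\cZ$ for every prime $\ell>Q$ other than $\ell_0$.
\end{enumerate}

\begin{lemma}\label{lem:proportion}
For large $Q$ and $T$ we have $\#\cW\ge c_0\#\cW_0$, where $c_0>0$ depends only on $L$, $k$ and the $I_j$.
\end{lemma}
\begin{proof}
Fix $h$. By \eqref{eq:recursion}, $m(w)=\delta_{\zeta_1}\cdots\delta_{\zeta_k}m(h)$, and the directions of $\zeta_j$ and $y_j$ differ by $O(1/|y_j|)$. Condition (a) holds on a nonempty open set of isometries $m$ of determinant $-1$. Every element of $\SO(20)$ is a product of $k$ reflections, and this product is a Lipschitz function of the directions. So (a) holds on a ball of directions whose radius is independent of $h$. By Lemmas \ref{lem:regular} and \ref{lem:sieve} and the choice of $k$, condition (b) fails for a proportion $O(1/Q+1/Y)$ of the $y$.
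\end{proof}

\subsection*{Weights}
Let $w\in\cW$, and normalize Lebesgue measure on $L_\RR$ so that $L$ has covolume one. On a Euclidean plane, $z\mapsto|z|^2$ maps Lebesgue measure to a multiple of Lebesgue measure on $\RR_{\ge0}$. By Lemma \ref{lem:formula}, $\Phi_w$ therefore maps $\kappa_w\,dx$ to Lebesgue measure on $\Phi_w(L_\RR)$, for a constant $\kappa_w\asymp|c(w)|^{10}$. We have
\[R(\theta_j)=\tfrac c2(\theta_j^2-4)P'(\theta_j)|z_j|^2,\]
so the image consists of the $n$ with $R_n(\theta_j)P'(\theta_j)\ge0$ for all $j$. By (a) it contains the support of $\psi_T$ for large $T$. The function $\psi_T\circ\Phi_w$ is supported in a ball of radius $\lesssim M$, and its derivatives of order $d$ are $O_d((|c|^{1/2}/M)^d)$.

Define a probability density $\omega_{w,\ell}$ on $L\otimes\ZZ_\ell$ as the normalized indicator function of the following set.
\begin{itemize}
\item For $\ell\le Q$: the $\ell$-component of $L'\cap\Phi_w^{-1}(\cC)$.
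\item For $\ell>Q$ dividing $D(w)$: the set of $x$ with $u(x)w\bmod\ell$ in $G^\circ$. By (b), it has measure $1-O(1/\ell)\ge1/2$.
\item For all other $\ell$: the whole of $L\otimes\ZZ_\ell$.
\end{itemize}
The product $\omega_w=\prod_\ell\omega_{w,\ell}$ is a function on $L$ of period $\lesssim1$, and it is $O(T^\epsilon)$ for every $\epsilon>0$. Put
\[r_w(n)=\kappa_w\sum_{x\in L,\ \Phi_w(x)=n}\omega_w(x).\]
This function is supported on $\cC\cap\cR$. Comparing sums over residue classes with integrals, we obtain, uniformly in $w$,
\begin{equation}\label{eq:first}
\sum_n\psi_T(n)^2r_w(n)=T^{10}\Bigl(\int\psi^2+o(1)\Bigr).
\end{equation}
We now estimate $I(w_1,w_2)=\sum_n\psi_T(n)^2r_{w_1}(n)r_{w_2}(n)$, writing $P_i=P_{w_i}$.

\subsection*{Pairs with $P_1=P_2$}
\begin{lemma}\label{lem:diagonal}
The sum of $I(w_1,w_2)$ over the pairs in $\cW^2$ with $P_1=P_2$ is $o(T^{10}\,\#\cW^2)$.
\end{lemma}
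\begin{proof}
By \eqref{eq:size}, \eqref{eq:first} and Lemma \ref{lem:proportion}, it suffices to prove the following. Given $P$, and $n$ in the support of $\psi_T$, there are $O(T^\epsilon)$ pairs $(w,x)$ with $P_w=P$, $\Phi_w(x)=n$ and $\omega_w(x)\ne0$.

The content of $H_w$ is constant on $\cW$, by (ii), (b), Lemma \ref{lem:regular} and $\ell_0\nmid c(w)$. So $P$ determines $H=H_w$. Put $g=u(x)w$ and $S=S_n$. By (ii), $N_0=\ZZ[g]e$ has finite index in $N$, and we identify it with $\ZZ[t]/(S)$. Since $\sum_{i\ge0}(e,g^ie)t^{-i-1}=H/S$, the product of $\phi_1,\phi_2\in N_0$ is the coefficient of $t^{21}$ in $\phi_1(t^{-1})\phi_2(t)H\bmod S$. Without the factor $H$ this pairing is unimodular. Hence the lattice $N_0$ with its isometry depends only on $S$ and $H$, and
\[N_0^\vee/N_0\cong A:=\ZZ[t]/(S,H).\]
The submodule $N/N_0$ is an ideal of the finite ring $A$, whose order is $|\Res(S,H)|=T^{O(1)}$.

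For $\ell\le Q$ the order of $A\otimes\ZZ_\ell$ is bounded, by (ii). For $\ell>Q$, either $\ell\nmid D(w)$, or $S$ is separable modulo $\ell$ by the choice of $\omega_{w,\ell}$. In both cases $A\otimes\ZZ_\ell$ is a quotient of a product of at most $22$ discrete valuation rings, and so has at most $(1+v_\ell(\#A))^{22}$ ideals. By the divisor bound, $A$ has $O(T^\epsilon)$ ideals.

If $g$ and $g'=u(x')w'$ give the same ideal, they are conjugate under the stabilizer of $e$ in $O(N)$. This group contains $u(qL)$ with finite index. At the cost of a bounded factor, we may thus assume that $g'=u(y)gu(-y)$ with $y\in qL$, and that $x'\equiv x\bmod qL$. Evaluation at $\infty$ gives $x'+w'(\infty)=y+x+w(\infty)$. As nonzero vectors of $qL$ have length at least $3r_0$, we get $x'=x+y$ and $w'(\infty)=w(\infty)$. Hence $w'=w$, and then $y=0$ and $x'=x$.
\end{proof}

\subsection*{Pairs with $P_1\ne P_2$}
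Write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\alpha\cdot B=\sum_{i=0}^8\alpha_iB_i$. For $\alpha\in(\QQ_\ell/\ZZ_\ell)^9$, push the measure $\omega_{w,\ell}(x)\ee(\alpha\cdot B(x))\,dx$ forward under the affine map $x\mapsto s(x)$. The result has a locally constant density $\hat\varphi_{w,\ell}(s;\alpha)$ on $\ZZ_\ell^2$. Put
\[A_\ell(\alpha)=\int_{\ZZ_\ell^2}\hat\varphi_{w_1,\ell}(s;\alpha)\,\overline{\hat\varphi_{w_2,\ell}(s;\alpha)}\,ds,\qquad\fS_\ell=\sum_\alpha|A_\ell(\alpha)|.\]

\begin{lemma}\label{lem:circle}
If $\eta$ is small enough in terms of $k$, then uniformly for $P_1\ne P_2$,
\[I(w_1,w_2)\le T^{10}\Bigl(\prod_\ell\fS_\ell\int\psi^2+o(1)\Bigr).\]
\end{lemma}
\begin{proof}
We have $I(w_1,w_2)=\int_{(\RR/\ZZ)^9}\Theta(\alpha)\,d\alpha$, where
\[\Theta(\alpha)=\sum_{s\in\ZZ^2}\Theta_1(s;\alpha)\overline{\Theta_2(s;\alpha)},\qquad\Theta_i(s;\alpha)=\sum_B\psi_T(s,B)\,r_{w_i}(s,B)\,\ee(\alpha\cdot B).\]
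Put $Z=T^{1/2000}$. The major arcs consist of the points $\alpha=\alpha_0+\beta$, where $\alpha_0$ is rational with denominator at most $Z^{28}$ and $\|\beta\|_\infty\le Z^{28}/T$.

\emph{Major arcs.} The sum $\Theta_i(s;\alpha)$ runs over the $x\in L$ with $s(x)=s$. If there are any, they form a coset of a lattice of rank $18$. Split it into residue classes on which $\omega_{w_i}(x)\ee(\alpha_0\cdot B(x))$ is constant, and replace each sum by an integral. By the definition of $\kappa_{w_i}$, this gives
\[\Theta_i(s;\alpha)-\prod_\ell\hat\varphi_{w_i,\ell}(s;\alpha_0)\int_{\RR^9}\psi_T(s,B)\ee(\beta\cdot B)\,dB\ \lesssim\ T^9Z^{56}/M.\]
The product over $\ell$ is $\lesssim1$ and has period $\lesssim Z^{28}$ in $s$. Summing over $s$ in the same way, we get
\[\Theta(\alpha)-\prod_\ell A_\ell(\alpha_0)\int_{\RR^2}\Bigl|\int_{\RR^9}\psi_T(s,B)\ee(\beta\cdot B)\,dB\Bigr|^2ds\ \lesssim\ T^{19}Z^{56}/M.\]
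The major arcs have measure $O(Z^{532}T^{-9})$, so the error contributes $o(T^{10})$. By Plancherel's formula the main term contributes at most $T^{10}\prod\fS_\ell\int\psi^2$.

\emph{A bound for $\Theta$.} The field $F_i=\QQ(\theta)=\QQ[\tau]/(P_i)$ is totally real of degree $9$. As $c(w_i)\theta$ is integral, its discriminant is $\lesssim1$, and its ring of integers $\cO_i$ has a basis of size $\lesssim1$. The orthogonal complement in $L_\QQ$ of the eigenlines of $m$ for $\pm1$ is a plane over $F_i$, with $\theta$ acting as $m+m^{-1}$. Choose a nonzero vector $y\in L$ of size $\lesssim1$ in this plane, and use coordinates $\xi,\xi'\in F_i$ with respect to the orthogonal basis $y,(m-m^{-1})y$. The second term of \eqref{eq:B}, reduced modulo $P_i$, becomes $d_i\xi^2+d_i'\xi'^2$, where $d_i,d_i'\in F_i^\times$ have height $\lesssim1$.

Thus $\Theta(\alpha)$ is a combination, with coefficients $\lesssim1$, of $\lesssim1$ smoothly weighted sums in $38$ variables. Each runs over a coset of a multiple, by an integer $\lesssim1$, of the lattice $\ZZ^2\times\cO_1^2\times\cO_2^2$. Up to a constant, the phase is
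\[a^2\,\alpha\cdot(P_1^+-P_2^+)+b^2\,\alpha\cdot(P_1^--P_2^-)+\sum_{i=1,2}(-1)^{i-1}\Tr\bigl(\alpha^{(i)}(d_i\xi_i^2+d_i'\xi_i'^2)\bigr),\]
where $\alpha^{(i)}\in F_i\otimes\RR$ represents the linear form $\alpha$ with respect to the trace. The decisive point is that $P_1^+\ne P_2^+$.

We square each sum, substitute the difference $h$ of the two variables, and apply Poisson summation in the remaining variable. Up to a negligible error, only those $h\lesssim M$ contribute for which the bilinear form of the phase, evaluated at $h$, is within $\lesssim1/M$ of the dual lattice. Each contributes $\lesssim M^{38}$. The phase is diagonal, so the number of such $h$ is a product of six factors. We bound the factor for $b$ by $\lesssim M$. After clearing denominators, the other five are at most counts as in Lemma \ref{lem:approx} with $C\lesssim1$: one count $\cN_0$ over $\QQ$, and four counts $\cN_1,\dots,\cN_4$ over $F_1$ or $F_2$. Therefore
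\begin{equation}\label{eq:weyl}
\Theta(\alpha)\lesssim M^{19}(M\cN_0\cN_1\cN_2\cN_3\cN_4)^{1/2}\le T^{10}(\cN_0/M)^{1/2}\sum_{j=1}^4\cN_j^2.
\end{equation}

\emph{Minor arcs.} Fix one term of \eqref{eq:weyl}, with field $F$ and ring of integers $\cO$. We may write $\cN_j=\cN(\alpha')$, where $\alpha\mapsto\alpha'$ is a rational linear isomorphism $\RR^9\to F\otimes\RR$ of height $\lesssim1$ which maps $\ZZ^9$ into $\cO$. The argument of $\cN_0$ may be taken to be $\Tr(\alpha'\Delta)$, with $0\ne\Delta\in\cO$ of size $\lesssim1$. The induced map $(\RR/\ZZ)^9\to(F\otimes\RR)/\cO$ preserves Haar measure. By Lemma \ref{lem:approx}, on the minor arcs
\begin{equation}\label{eq:majorant}
\cN(\alpha')^2\lesssim1+\sum_{\rho}\frac{T^9}{(\Nm\fq)^2\prod_j(1+T|\alpha_j'-\rho_j|)^2}.
\end{equation}
Here $\rho\in F$ has denominator $\fq$ with $\Nm\fq\le M^9$, and only terms with $\Nm\fq>Z^{27}$ or $\|\alpha'-\rho\|_\infty>Z^{27}/T$ are needed. Modulo $\cO$ there are at most $\Nm\fq$ elements $\rho$ with denominator $\fq$, and $\sum1/\Nm\fq\ll(\log T)^9$. So the right side of \eqref{eq:majorant} has integral $\lesssim1$.

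Let $\mathfrak N\subset\RR/\ZZ$ be the set of points within $Z/T$ of a fraction with denominator at most $Z$. By Lemma \ref{lem:approx} we have $\cN_0/M\lesssim1$ everywhere, and $\cN_0/M\lesssim1/Z$ unless $\Tr(\alpha'\Delta)\in\mathfrak N$. It remains to integrate \eqref{eq:majorant} over the set where $\Tr(\alpha'\Delta)\in\mathfrak N$. The term $1$ gives $O(Z^3/T)$. The terms with $\|\alpha'-\rho\|_\infty>Z^{27}/T$ give $\lesssim Z^{-27}$.

Finally let $\Nm\fq>Z^{27}$. The homomorphism $\fq^{-1}/\cO\to\QQ/\ZZ$, $\rho\mapsto\Tr(\rho\Delta)$, has cyclic image of some order $d_0$. Then $\fq$ divides $d_0\Delta$ times the different of $F$, so $1/d_0\lesssim Z^{-3}$. For fixed $\alpha'-\rho$, the proportion of $\rho\in\fq^{-1}/\cO$ with $\Tr(\alpha'\Delta)\in\mathfrak N$ is therefore $\ll Z^2(1/d_0+Z/T)\lesssim1/Z$. Altogether the minor arcs contribute $\lesssim T^{10}Z^{-1/2}$, which is $o(T^{10})$ for small $\eta$.
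\end{proof}

\begin{lemma}\label{lem:series}
We have $\prod_{\ell\le Q}\fS_\ell=1/\vol(\cC)$, and
\[\limsup_{T\to\infty}\frac1{\#\cW^2}\sum_{P_1\ne P_2}\ \prod_{\ell>Q}\fS_\ell\le1+\varepsilon(Q),\]
where $\varepsilon(Q)\to0$ and $\varepsilon(Q)$ does not depend on $n_0$, $\cC$ or the subsequent choices.
\end{lemma}
\begin{proof}
All constants in this proof are independent of $Q$ and of those choices. Let $\varphi_{w,\ell}$ be the density on $\ZZ_\ell^{11}$ of the image of $\omega_{w,\ell}\,dx$ under $\Phi_w$. Its partial Fourier transform in $B$ is $\hat\varphi_{w,\ell}$. For $\ell\le Q$ it is the normalized indicator function of the $\ell$-component of $\cC$, by (i). Parseval's formula gives the first assertion. For all $\ell$ it also gives
\begin{equation}\label{eq:CS}
\fS_\ell\le1+\|\varphi_{w_1,\ell}-1\|_2\,\|\varphi_{w_2,\ell}-1\|_2.
\end{equation}

Let $\ell>Q$. If $\ell\mid D(w)$, then $\Phi_w$ is submersive modulo $\ell$ on the support of $\omega_{w,\ell}$, and each fibre has $O(\ell^9)$ such points modulo $\ell$. By Hensel's lemma, $\varphi_{w,\ell}=O(1)$.

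If $\ell\nmid D(w)$, then Lemma \ref{lem:formula} holds integrally at $\ell$. The lattice $L\otimes\ZZ_\ell$ is the orthogonal sum of two lines, with coordinates $a$ and $b$, and a free module of rank two over the \'etale algebra $\cO=\ZZ_\ell[\tau]/(P_w)$. On this module the second term of \eqref{eq:B} is a unimodular binary form over $\cO$. View $\alpha$ as an element of $(\cO\otimes\QQ_\ell)/\cO$, with denominator $\fq$. Then $\hat\varphi_{w,\ell}(s;\alpha)$ is the product of $\ee(\alpha\cdot(P+a^2P^++b^2P^-))$ and a Gauss sum which is independent of $s$ and has absolute value $1/\Nm\fq$. Hence
\[\|\varphi_{w,\ell}-1\|_2^2\le\sum_{\fq\ne\cO}1/\Nm\fq\ll1/\ell.\]

Put $D_{12}=D(w_1)D(w_2)\Res(c(w_1)P_1,c(w_2)P_2)$. For $P_1\ne P_2$ this is a nonzero integer $\lesssim1$. Suppose that $\ell\nmid D_{12}$. Then $A_\ell(0)=1$ and $|A_\ell(\alpha)|\le(\Nm\fq_1)^{-2}+(\Nm\fq_2)^{-2}$. The integral over $a$ gains a further factor $\ell^{-1/2}$ unless $\alpha\cdot(P_1^+-P_2^+)=0$. Now
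\[P_1^+-P_2^+\equiv\frac{P_2}{4\nu P_2(2)(\tau-2)}\pmod{P_1}\]
is a unit, and likewise modulo $P_2$. So the exceptional $\alpha$ form a proper subgroup of each nontrivial group $\fq^{-1}/\cO$. Summing over $\fq$ gives $\fS_\ell=1+O(\ell^{-3/2})$.

Together with \eqref{eq:CS}, these estimates show that $\fS_{\ell_0}\le1+O(1/Q)$, and that $\fS_\ell\le(1+K\ell^{-3/2})(1+\xi_\ell)$ for the other $\ell>Q$. Here $K$ is a constant and
\[\xi_\ell=\begin{cases}K&\text{if $\ell$ divides both $D(w_1)$ and $D(w_2)$},\\K\ell^{-1/2}&\text{if $\ell$ is any other prime factor of $D_{12}$},\\0&\text{otherwise.}\end{cases}\]
Define $\Pi=\prod(1+\xi_\ell)$ on $\cW_0^2$, setting $\Pi=1$ where $D_{12}=0$. By Lemma \ref{lem:proportion}, it is enough to show that the mean of $\Pi-1$ on $\cW_0^2$ tends to zero, uniformly, as $T$ and then $Q$ tend to infinity.

Fix $h_1,h_2$, and let the two variables $y$ vary. Since $v$ is dominant modulo $\ell$, the functions $D(w_i)$ and $D_{12}$ are nonzero polynomials modulo $\ell$ of bounded degree. So $\xi_\ell$ has mean $O(\ell^{-3/2})$ over the residue classes modulo $\ell$, and $\sum_{\ell\le Y}\xi_\ell$ has mean $O(Q^{-1/2})$. A nonzero $D_{12}$ has $O(1)$ prime factors $\ell>Y$. For fixed $w_1$, each such factor of $D(w_1)$ divides $D(w_2)$ with probability $O(1/Y)$. Hence $\Pi\to1$ in probability.

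It remains to bound the mean of $\Pi^2$, for which we use van der Corput's device of passing to a small divisor. The prime factors $\ell\le Y$ of a nonzero $D_{12}$ can be split into $O(1)$ groups, each with product at most $Y$. Keeping only the group which contributes most to $\Pi$, we find
\[\Pi^2\ll\max_{d\le Y}\prod_{\ell\mid d}(1+\xi_\ell)^{O(1)}\le\sum_{d\le Y}\ \prod_{\ell\mid d}K'\xi_\ell\]
for a constant $K'$, where $d$ runs over the squarefree products of the primes in question. As $d\le Y$, the mean of the right side is $\ll\prod_\ell(1+O(\ell^{-3/2}))\ll1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $r$ be the mean of the functions $r_w$ over $w\in\cW$. It is supported on $\cC\cap\cR$, so
\[\Bigl(\sum_n\psi_T^2\,r\Bigr)^2\le\sum_{n\in\cC\cap\cR}\psi_T^2\cdot\sum_n\psi_T^2\,r^2.\]
The left side is given by \eqref{eq:first}. By Lemmas \ref{lem:diagonal}, \ref{lem:circle} and \ref{lem:series}, the last sum is at most $T^{10}\bigl((1+\varepsilon(Q))\vol(\cC)^{-1}\int\psi^2+o(1)\bigr)$.
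\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that for every $\epsilon>0$ there is $q\ge1$ such that, for large $T$,
\begin{equation}\label{eq:periodic}
\#\{n\in(\cR+q\ZZ^{11})\setminus\cR:\ n_T\in\Omega\}\le\epsilon T^{10}.
\end{equation}
Choose finitely many functions $\psi$ as in Proposition \ref{prop:key} with $\sum\psi^2\ge1$ on a compact subset of $\Omega$ of almost full volume. Then choose $Q$ so large that $\varepsilon(Q)\int\psi^2$ is small for each of them. The points of $\ZZ_Q^{11}$ at which $S_n$ is inseparable for some $\ell\le Q$ form a closed null set. Remove an open and closed neighbourhood of it of small measure. What remains of the closure of $\cR$ is compact, so it is covered by finitely many classes $\cC$ as in the proposition. Any two of these classes are nested or disjoint, so we may take them disjoint. Adding the inequalities of the proposition gives \eqref{eq:periodic}, with $q$ a high power of $Q!$.

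Let $\cR'$ be the union of $\cR$ and its image under $a\mapsto-a$. Then \eqref{eq:periodic} holds for $\cR'$ too, with $2\epsilon$. Let $d_\nu$ be the infimum over $q$ of the densities of the periodic sets $\cR'+q\ZZ^{11}$. It follows that both $\cR'$ and $\bigcap_q(\cR'+q\ZZ^{11})$ contain $(d_\nu\vol(\Omega_\nu)+o(1))T^{10}$ points $n$ with $n_T\in\Omega_\nu$. By Zariski density, $\cR_1$ contains a point with separable $S_n$. So $d_1>0$, by Proposition \ref{prop:key}.

A Salem number of degree $22$ has at most one type $\nu$, and then corresponds to exactly four points $n=(\pm a,\pm b,B)$. It is a dynamical degree on $X$ if and only if these points lie in $\cR'$. If it is admissible, they lie in $\cR'+q\ZZ^{11}$ for all $q$. Indeed, $a'\ne0$ for large $q$, and this forces $f^*$ to have spinor norm $\nu$.

If $\lambda\le T$, then $n_T$ is within $o(1)$ of $\Omega_\nu$. Conversely, if $n_T$ lies in a compact subset of $\Omega_\nu$ and $T$ is large, then $R_n$ has ten roots in $(-2,2)$ and one in $(2,T)$. If moreover $S_n$ is integral, it is then a Salem polynomial unless it has a cyclotomic factor. This happens on finitely many hypersurfaces, which contain $o(T^{10})$ of our points. All assertions follow, with $c_X=\frac14\sum_\nu d_\nu\vol(\Omega_\nu)$.
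\end{proof}

\section{Proof of Theorem \ref{thm:positivity}}
Let $\overline\Gamma$ be the closure of $\tilde\Gamma_1$ in the group of finite adelic points of $\Spin(V)$. It is normalized by $\Gamma$. Since $p$ is odd, an ample class $h$ with $h.h=2$ makes $X$ a double plane, and the covering involution acts on $N$ as $-\delta_h$.

\begin{lemma}\label{lem:ample}
Under the hypotheses of Theorem \ref{thm:positivity}, the ample classes with $h.h=2$ are dense in $\{h\in N\otimes\hat\ZZ:\ h.h=2\}$.
\end{lemma}
\begin{proof}
We choose a new decomposition $N=(\ZZ e+\ZZ e')\perp L$, with $e,e'$ isotropic, $e$ nef, $L$ rootless and $e.e'=d$.

If $\sigma\ge2$, take $d=p$. Starting from Shioda's frame, the construction in the proof of Lemma \ref{lem:frames} gives rootless $(p,\sigma')$-lattices for all $\sigma'\le9$, and we let $L$ be one with $\sigma'=\sigma-1$. If $\sigma=1$, take $d=1$. By Siegel's formula, the mean number of nonzero vectors of square at most $30$ in the genus of $(p,1)$-lattices is $O(1/p)$. For large $p$ we can therefore choose $L$ without such vectors.

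Let $h=ae'+y+be$ with $y\in L$ and $h.h=2$, that is, $dab-\frac12|y|^2=1$. We claim that $h$ is ample if $d=p$ and $a=1$, or if $d=1$ and $a\in\{3,4\}$. Otherwise there is a root $r$ with $l=e.r>0$ and $t=h.r\le0$. The vector $da\,r-lh\in e^\perp$ satisfies
\[0\le|da\,r-lh|^2=2(d^2a^2-l^2+dalt),\]
so $l\le da$. If $d=p$, then $p\mid l$. If $d=1$, the right side is at most $30$, so $ly\in aL$. This gives $a\mid l$, because $\frac12|y|^2\equiv-1\bmod a$. In both cases $l=da$. Then $t=0$ and $r\in h+\ZZ e$, whence $da\mid2$. This is a contradiction.

Next, $\overline\Gamma$ contains $E(e,x)$ and $E(e',x)$ for all $x\in L\otimes\hat\ZZ$. For $e$ this follows from Lemma \ref{lem:translations}. If $d=p$, then $e'$ is nef, since an effective root with $e'.r<0$ would give $e.\delta_re'\le p-p^2<0$. So the same lemma applies to $e'$. If $d=1$, there are classes $h$ as above with $a=3$ and with $a=4$. Their involutions map $e$ to nef classes $e''$ with rootless frame and $e.e''=9$ or $16$. At each prime $\ell$, one of these classes is moved to a unit multiple of $e'$ by some $E(e,x)$ with $x\in L\otimes\ZZ_\ell$. Conjugating its transvections gives those of $e'$ at $\ell$.

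Now let $h=ae'+y+be\in N\otimes\ZZ_\ell$ with $h.h=2$. We show that the transvections can give $a$ any prescribed value. If $(y,L\otimes\ZZ_\ell)\ne\ZZ_\ell$, then $dab$ is a unit, and we can replace $y$ by $y-dax$ for any $x$. So we may assume that $(y,x_0)$ is a unit for some $x_0$. If $\ell\nmid d$, we may take $x_0$ isotropic, because $L\otimes\ZZ_\ell$ splits off a hyperbolic plane and is thus spanned by isotropic vectors. The transvection $E(e',tx_0)$ changes $a$ by $-t(y,x_0)+\frac12t^2|x_0|^2db$. This takes every value in $\ZZ_\ell$, by Hensel's lemma in the case $\ell\mid d$.

So every adelic $h$ is equivalent under $\overline\Gamma$ to one with $a=1$ if $d=p$, or with $a=3$ if $d=1$. Approximating $y$ by elements of $L$ and solving for $b$ exhibits the latter as a limit of ample classes. The closure of the set of ample classes is stable under $\overline\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
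We work in the Clifford algebra with $v^2=\frac12|v|^2$. By Lemma \ref{lem:ample}, $\overline\Gamma$ contains all products $hh'$ of vectors of $N\otimes\hat\ZZ$ with $h^2=h'^2=-1$.

Let $r,r'\in N$ be roots. For each $\ell$ there is a root $r''\in N\otimes\ZZ_\ell$ which spans a unimodular plane with each of them. Indeed, it suffices to find $r''$ modulo $\ell$ with $(r,r'')$ and $(r',r'')$ different from $\pm2$. This is possible because the unimodular part has rank $22$ for $\ell\ne p$, and rank at least $4$ for $\ell=p\ge17$. The even Clifford algebra of the plane spanned by $r$ and $r''$ is \'etale, so it contains an element $t$ with $t\bar t=-1$. Then $rr''=(rt)(-\bar tr'')$ is a product of two vectors of square $-1$. The same holds for $r''r'$. Hence $rr'=(rr'')(r''r')$ lies in $\overline\Gamma$, and so every even element of $W(X)$ lifts to $\overline\Gamma$.

Let $g=w\gamma$ have determinant one, with $w\in W(X)$ and $\gamma$ induced by an automorphism. If $w$ is even, then $g$ has a lift in $\overline\Gamma\tilde\Gamma_\nu$ for some $\nu$. Suppose that $w$ is odd. A rootless $(p,\sigma)$-lattice gives an elliptic fibration on $X$ with a section and with irreducible fibres. Its inversion acts as $-\delta_r\delta_h\in\Gamma$, where the root $r$ and the class $h$ with $h.h=2$ are orthogonal and lie in the plane spanned by section and fibre. For an ample $h_0$ with $h_0.h_0=2$ we have
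\[g=(w\delta_r)\,(-\delta_r\delta_h)\,(\delta_h\delta_{h_0})\,(-\delta_{h_0}\gamma).\]
So again $g$ has a rational lift in $\overline\Gamma\tilde\Gamma_\nu$. By continuity, $\pi(g)\in\cR_\nu+q\ZZ^{11}$ for all $q$. This proves admissibility, and the last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
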